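\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\oc}{\hat{\mathbb C}}
\newcommand{\HD}{\operatorname{HD}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ov}{\overline}
\newcommand{\bw}{\mathbf w}
\newcommand{\bh}{\mathbf h}

\begin{document}

\title[Real analyticity with overlaps and relations]
{Real Analyticity of Hausdorff Dimension for Expanding Rational Semigroups
with Overlaps and Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Rational semigroups, Julia set, Hausdorff dimension, critical
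exponent, exact overlaps, real analyticity}

\begin{abstract}
We study analytic families of expanding rational semigroups having a generator
of degree at least two. No separation condition is imposed, and the generators
may satisfy arbitrary relations. We show that, off a countable union of proper
analytic sets, the critical exponent of the semigroup coincides with a function
that is real-analytic and plurisubharmonic on the whole parameter space. Except
for semigroups of monomials, the Hausdorff dimension of the Julia set is then
the minimum of this function and $2$ (or $1$, if the Julia set lies in a
circle). The main step is a finiteness theorem for factorizations in the
semigroup. An example shows that the exceptional set need not be closed.
\end{abstract}
\maketitle

\section{Introduction}

A \textbf{rational semigroup} is a semigroup, under composition, of
non-constant rational self-maps of the Riemann sphere $\oc$. The dynamical study
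of these objects goes back to Hinkkanen and Martin \cite{HM}. If $G$ is
generated by $f_1,\dots,f_s$, its Julia set $J(G)$ is the union of the sets
$f_j^{-1}(J(G))$. It thus resembles the attractor of an iterated function system
whose pieces may overlap.

Ruelle \cite{Ru} proved that the Hausdorff dimension of a hyperbolic Julia set
depends real-analytically on the map, and Ransford \cite{Ran} proved that its
reciprocal is superharmonic. Sumi and Urba\'nski \cite{SU1} carried both
results over to expanding semigroups. They showed that the Bowen parameter
$\delta(f)$ of the generating system is real-analytic and plurisubharmonic.
Under the open set condition, $\delta(f)$ is the dimension of $J(G)$ by
\cite{Su}, so the dimension has the same regularity.

There are two obstacles to removing the open set condition. The first is
geometric overlap. It was treated in \cite{SU2} for almost every member of a
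family satisfying a transversality condition. For iterated function systems,
Hochman's work \cite{Ho} on exponential separation has been extended to
analytic systems on the line by Rapaport \cite{Ra}, and to holomorphic systems
in the plane by Feng and Rapaport \cite{FR}.

The second obstacle is that different words in the generators may give the same
map. The Bowen parameter counts words, so it is then too large. It has to be
replaced by the critical exponent $s_0(G)$, which counts maps. We know of no
earlier analyticity theorem for $s_0$ in the presence of arbitrary relations.
Such a theorem cannot be formal: for a direct product of two weighted free
semigroups, the exponent is the maximum of two analytic functions of the weights.

In this paper we overcome both obstacles when some generator has degree at least
two, apart from the dimension formula for semigroups of monomials. We show that
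$G$ contains an element $w$ that \emph{synchronizes} factorizations: every
factorization of $g\circ w\circ h$ passes through $w$ in one of finitely many
ways, which do not depend on $g$ and $h$. This gives a coding of $G$ by a graph
with finitely many vertices and countably many edges, and perturbation theory
applies to it. The same finiteness result produces exponentially separated
subsystems of nearly full exponent, to which we apply \cite{FR} and \cite{Ra}.

The finiteness result rests on Levin's theorem on symmetries of Julia sets
\cite{Le} (see also \cite{LP,DFG}). Related results on decompositions of
iterates are due to Zieve and M\"uller \cite{ZM} and to Pakovich \cite{Pa}.
Several other steps adapt known ideas. Maximizing a set of neighbours comes from
the theory of the weak separation condition \cite{FL}. The gap argument follows
the pattern of \cite{DOP}, and the comparison of components of an automaton is
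in the spirit of \cite{CF}. Deducing exponential separation from the
nonlinearities of the maps is an idea of \cite{BKT}. The final perturbation
argument is that of \cite{SU1}.

We do not settle the case in which all generators are M\"obius. It includes
planar self-similar sets with arbitrary exact overlaps. The article ends with
two examples.

\section{Preliminaries and the main results}

In this section we fix notation and state the results.

Let $G=\langle f_1,\dots,f_s\rangle$ and $G^1=G\cup\{\id\}$. We write $gh$ for
$g\circ h$. A word $\omega=\omega_1\dots\omega_n$ \textbf{represents} the map
$f_\omega=f_{\omega_n}\cdots f_{\omega_1}$, so a prefix of a word acts first.
The empty word represents $\id$. We shall often use two elementary facts:
$gh=\tilde gh$ implies $g=\tilde g$, and the map $h\mapsto gh$ is at most
$(\deg g)$-to-one. The norm $\|\cdot\|$ of a derivative is spherical.

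\begin{dfn}[\cite{Su}]
$G$ is \textbf{expanding} if $J(G)\ne\emptyset$ and there are $C>0$ and $\eta>1$
such that
\begin{equation}\label{exp}
\|f_\omega'(y)\|\ge C\eta^{|\omega|}\quad\text{whenever }f_\omega(y)\in J(G).
\end{equation}
\end{dfn}

This restates the skew product definition used in \cite{SU1}. By \eqref{exp},
each element of $G$ is represented by finitely many words, each element of
degree at least two is hyperbolic, and no attracting cycle of an element meets
$J(G)$. Put
\[
Z_t(g,z)=\sum_{g(y)=z}\|g'(y)\|^{-t}.
\]
The \textbf{Bowen parameter} $\delta(f)$ is the exponent of convergence of
$\sum_\omega Z_t(f_\omega,z)$ for $z\in J(G)$. The \textbf{critical exponent}
$s_0(G)$ is the infimum over $z\in\oc$ of the exponent of convergence of
$\sum_{g\in G}Z_t(g,z)$. By \cite{Su},
\begin{equation}\label{upper}
\HD(J(G))\le s_0(G)\le\delta(f).
\end{equation}

\begin{dfn}
$G$ is \textbf{non-special} if it contains a map of degree $d\ge2$ that is not
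M\"obius conjugate to $z^{d}$ or $z^{-d}$.
\end{dfn}

If $G$ contains a map of degree at least two and is special, it is conjugate to
a semigroup of monomials $az^d$. Indeed, we may assume that $g(z)=z^{d}$ lies in
$G$, with $|d|\ge2$. Then $gf_j$ is conjugate to a power map and has critical
values $0$ and $\infty$. This forces $f_j^{-1}\{0,\infty\}=\{0,\infty\}$.

\begin{dfn}
Let $\Lambda$ be a connected complex manifold. An \textbf{analytic family} of
expanding semigroups is a family
$G_\lambda=\langle f_{\lambda,1},\dots,f_{\lambda,s}\rangle$ of expanding
semigroups whose generators depend holomorphically on $\lambda\in\Lambda$. Its
\textbf{generic semigroup} $\Gamma$ is the free semigroup on $s$ letters modulo
the relations that hold for all $\lambda$. Let $\gamma\mapsto\gamma_\lambda$ be
the surjection $\Gamma\to G_\lambda$, and let $\Lambda_\Gamma$ be the set of
$\lambda$ for which it is injective. Let $\delta_\Gamma(\lambda)$ be the
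exponent of convergence of
\[
\sum_{\gamma\in\Gamma}Z_t(\gamma_\lambda,z),\qquad z\in J(G_\lambda).
\]
\end{dfn}

Each further relation holds on a proper analytic subset of $\Lambda$. Hence
$\Lambda\setminus\Lambda_\Gamma$ is a countable union of such subsets. By
Lemma~\ref{geom} below, $\delta_\Gamma$ does not depend on $z$.

\begin{thm}[\textbf{Theorem A}]
Let $\{G_\lambda\}_{\lambda\in\Lambda}$ be an analytic family of expanding
rational semigroups with at least one generator of degree at least two. Then
$\delta_\Gamma$ is real-analytic on $\Lambda$, the function $1/\delta_\Gamma$ is
plurisuperharmonic, and $\delta_\Gamma$ and $\log\delta_\Gamma$ are
plurisubharmonic. Moreover $s_0(G_\lambda)\le\delta_\Gamma(\lambda)$, with
equality for all $\lambda\in\Lambda_\Gamma$.
\end{thm}

\begin{thm}[\textbf{Theorem B}]
In the setting of Theorem A, let $\lambda\in\Lambda_\Gamma$ and suppose that
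$G_\lambda$ is non-special. Then
\[
\HD(J(G_\lambda))=
\begin{cases}
\min\{1,\delta_\Gamma(\lambda)\}&\text{if $J(G_\lambda)$ lies in a circle,}\\
\min\{2,\delta_\Gamma(\lambda)\}&\text{otherwise.}
\end{cases}
\]
If some member of the family is non-special and its Julia set lies in no circle,
then $\HD(J(G_\lambda))=\min\{2,\delta_\Gamma(\lambda)\}$ for almost every
$\lambda\in\Lambda$.
\end{thm}

\begin{rem}
Suppose that all $G_\lambda$ are non-special and have the same relations. Then
the Hausdorff dimension is real-analytic and plurisubharmonic on every open set
where it is less than $1$. The same holds on every open set where it is less
than $2$ and no Julia set lies in a circle. The open set condition makes each
$G_\lambda$ free, so that $\delta_\Gamma(\lambda)=\delta(f_\lambda)$; this is
the situation of \cite[Theorem B]{SU1}. On a connected submanifold where further
relations hold, both theorems apply again with the new generic semigroup.
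\end{rem}

The main tool is the following statement about a single semigroup.

\begin{thm}[\textbf{Theorem C}]
Let $G$ be expanding and non-special. There are $w\in G$ and finitely many
factorizations $w=b_ia_i$ in $G^1$ with the following property. For all
$g,h\in G^1$, every word representing $gwh$ consists, for some $i$, of a word
representing $a_ih$ followed by a word representing $gb_i$.
\end{thm}

Theorems C, A and B are proved in Sections \ref{fact}, \ref{real} and \ref{dim}
respectively. Only Theorem B uses the preprints \cite{FR,Ra}.

\section{Expandingness}

In this section we collect the distortion estimates. Let $G$ be expanding, with
an element of degree at least two, and put $J=J(G)$.

\begin{lem}\label{geom}
There are an open set $U\supset J$ and an integer $q$ such that the following
hold.
\begin{itemize}
\item[(a)] $f_j^{-1}(\ov U)\subset U$ for all $j$, $\ov U\ne\oc$, and $\ov U$
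contains no critical value of an element of $G$.
\item[(b)] For each word $\tau$ of length $q$ there is a domain
$\Omega_\tau\supset\ov U$, the complement of finitely many disjoint closed discs,
such that for all $h\in G^1$ the map $f_\tau h$ has no critical value in
$\Omega_\tau$ and $(f_\tau h)^{-1}(\Omega_\tau)\subset U$.
\item[(c)] For $t$ in a bounded interval, $Z_t(g,z)\asymp Z_t(g,z')$ uniformly
in $g\in G^1$ and $z,z'\in\ov U$. Consequently
$Z_t(gh,z)\asymp Z_t(g,z)Z_t(h,z)$.
\item[(d)] For every $z\in\ov U$, the exponent of convergence of
$\sum_{g\in G}Z_t(g,z)$ is $s_0(G)$.
\end{itemize}
The same $U$ and $\Omega_\tau$ serve for all nearby generating systems.
\end{lem}

\begin{proof}
(a) By \eqref{exp}, for some $q_0$ and all small $r$, the inverse branches of
words of length $q_0$ exist on discs of radius $2r$ centred on $J$ and contract
by a factor $4$. Take $r=r_0<\dots<r_{q_0-1}<2r$ and
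\[
U=\bigcup_{|\omega|<q_0}f_\omega^{-1}\bigl(B(J,r_{|\omega|})\bigr).
\]
Then $f_j^{-1}(\ov U)\subset U$, and $U$ shrinks to $J$ as $r\to0$. The set $J$
misses the attracting cycles and the critical values of the generators. This
gives (a).

(b) The open set $W=\oc\setminus\bigcup_jf_j^{-1}(\ov U)$ contains
$K=\oc\setminus U$, and each $f_j$ maps $W$ into
$\oc\setminus\ov U\Subset W$. So the $f_j$ uniformly contract the hyperbolic
metric of $W$. Hence $f_\tau(K)$ is covered by a fixed number of discs, whose
radii tend to zero as $|\tau|\to\infty$. For large $q$ we can therefore enclose
$f_\tau(K)$ and the critical values of $f_\tau$ in the interiors of finitely
many disjoint closed discs that miss $\ov U$. Let $\Omega_\tau$ be their
complement. The critical values of $h$ lie in $K$, and (b) follows. The
inclusions used here are stable under small perturbations of the generators.

(c) Only finitely many elements are not of the form $f_\tau h$. For the others,
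join $z$ to $z'$ in $\Omega_\tau$ by a chain of boundedly many discs of definite
size, and apply Koebe's theorem to the inverse branches, which take values in
$U$.

(d) Let $x\in\oc$. If $g(z)=x$ for some $g\in G$ and $z\in U$, then the series
at $x$ is at least a positive multiple of the series at $z$. Otherwise all
preimages of $x$ lie in $K$. Derivatives are uniformly bounded there, so the
series at $x$ diverges for all $t\ge0$. Now use (c).
\end{proof}

\section{Local symmetries}\label{symm}

In this section and the next, $G$ is expanding and non-special. Fix $R\in G$ of
degree $d\ge2$, not conjugate to $z^{\pm d}$, and let $\mu$ be its measure of
maximal entropy. Fix $p\in J$, and let $\mu_g$ be the uniform probability
measure on $g^{-1}(p)$. It is supported on $J$, a compact set containing no
exceptional point of $R$. The equidistribution theorem \cite{Ly} gives
\begin{equation}\label{equi}
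\mu_{gR^k}\longrightarrow\mu\quad(k\to\infty),\qquad\text{uniformly in }g\in G^1.
\end{equation}

Since $R$ is hyperbolic, it is neither a Chebyshev nor a Latt\`es map. Levin's
theorem \cite{Le} therefore says the following. If $V$ is a disc centred on
$J(R)$, then any normal family of holomorphic maps $\tau:V\to\oc$ that satisfy
$\tau^*\mu=\mu|_V$ and have no constant limit function is finite.

Fix five discs $B_1,\dots,B_5$ centred on $J(R)$, with disjoint closures. Call
a disc $V$ centred on $J(R)$ \emph{small} if $\mu(\ov V)<\min_i\mu(B_i)$. Let $V$
be small, and let $\nu$ be a measure close to $\mu$. A map $\tau:V\to\oc$ with
$\tau^*\nu=\nu|_V$ has no island over any $B_i$. By the five islands theorem
\cite{Be}, all such maps together form a normal family. For $\nu=\mu$ no limit
is constant, because $\mu$ has continuous local potentials. So the number
\[
m(V)=\#\{\tau:V\to\oc\ \text{holomorphic}:\ \tau^*\mu=\mu|_V\}
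\]
is finite.

We say that a curve in a product of two compact Riemann surfaces has
\emph{degree at most $M$} if both projections have degree at most $M$. The point
of the next lemma is that the bound does not depend on $M$.

\begin{lem}\label{germs}
Let $V$ be small and $M\ge1$. For all large $k$ and all $Q=gR^k$ with
$g\in G^1$, at most $m(V)$ holomorphic maps $\tau:V\to\oc$ satisfy $Q\tau=Q$ and
have their graph in an algebraic curve of degree at most $M$.
\end{lem}

\begin{proof}
Suppose that there are $m(V)+1$ such maps for each term of a sequence $Q_n$ with
$k_n\to\infty$. Put $\mu_n=\mu_{Q_n}$. Each map satisfies
$\tau^*\mu_n=\mu_n|_V$, so we may assume that the $m(V)+1$ sequences converge.
The maps are at most $M$-to-one, and $\mu_n\to\mu$, which has no atoms. So the
limits are not constant, and they satisfy $\tau^*\mu=\mu|_V$. Two of the limits
must coincide, say those of $\tau_n$ and $\tilde\tau_n$.

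Choose a small disc $V_0\Subset V$ such that the common limit is univalent near
$\ov V_0$, and use an affine coordinate on $V_0$. On $V_0$ the maps
$\rho_n=\tilde\tau_n^{-1}\tau_n$ converge to $\id$, differ from $\id$, and
satisfy $Q_n\rho_n=Q_n$. Their graphs lie in curves of degree at most $M^2$.
Hence $\rho_n(z)-z$ is either constant or at most $2M^2$-to-one.

Let $V_1\Subset V_0$ be a concentric disc and
$\varepsilon_n=\sup_{V_1}|\rho_n-\id|$. The holomorphic functions
$(\rho_n-\id)/\varepsilon_n$ are constant or of bounded valence, and they are
bounded on $V_1$. They therefore form a normal, locally bounded family on $V_0$.
A subsequence converges to a function $X\not\equiv0$. For small $t>0$, the
iterates $\rho_n^{[t/\varepsilon_n]}$ converge on $V_1$ to the time $t$ map of
the vector field $X$. These iterates preserve $\mu_n$, so the flow preserves
$\mu$. This contradicts $m(V_1)<\infty$.
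\end{proof}

\begin{lem}\label{curves}
For each $M$ there is $m_M$ such that, for all large $k$ and all $Q=gR^k$, the
set $\{Q(x)=Q(x')\}$ contains at most $m_M$ irreducible curves of degree at most
$M$.
\end{lem}

\begin{proof}
The first projection of the normalization of such a curve has at most $2M^2$
critical values. Fix $2M^2+1$ disjoint small discs. Over one of them the curve
contains the graph of a holomorphic map. Apply Lemma~\ref{germs}.
\end{proof}

\section{Factorizations}\label{fact}

In this section we prove Theorem C. Let $\Delta=\max_j\deg f_j$. We consider
equations
\begin{equation}\label{QH}
Q(x)=H(y),\qquad Q=gR^k,\quad g,H\in G^1,
\end{equation}
where $x$ and $y$ are non-constant meromorphic functions on $\C$. The field
$\C(x,y)$ is the function field of a compact Riemann surface, whose genus is at
most one by Picard's theorem. Put
\[
\alpha=[\C(x,y):\C(x)],\qquad\beta=[\C(x,y):\C(y)].
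\]
Then $\alpha\deg Q=\beta\deg H$.

\begin{lem}\label{min}
There is $M_0$ such that, for all large $k$, every solution of \eqref{QH}
satisfies $\min\{\alpha,\beta\}\le M_0$.
\end{lem}

\begin{proof}
Fix $16$ disjoint small discs $V_i$. Put $B=2\max_im(V_i)+1$ and $M_0=B\Delta$.
Suppose that $\alpha,\beta>M_0$.

We first reduce to bounded degrees. Apply the letters of a word for $H$ to $y$
one at a time, obtaining $y=y_0,\dots,y_l=Q(x)$. The degree
$[\C(x,y_j):\C(x)]$ decreases from $\alpha$ to $1$, by a factor at most $\Delta$
at each step. The degree $[\C(x,y_j):\C(y_j)]$ does not decrease. Choose $j$ so
that the field $E=\C(x,y_j)$ satisfies
\[
B\Delta\le\alpha':=[E:\C(x)]<B\Delta^2 .
\]
Similarly, apply the letters of a word for $Q$ to $x$, obtaining
$x=x_0,\dots,x_r=Q(x)$. The fields $\C(x_i,y_j)$ decrease from $E$ to $\C(y_j)$,
with indices at most $\Delta$. One of them, $L$, satisfies
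\[
B\le\beta':=[E:L]<B\Delta .
\]
Let $\pi:C\to\oc$ and $\pi':C\to Y$ be the maps of compact Riemann surfaces given
by $\C(x)\subset E$ and $L\subset E$. Then $C$ has genus at most one, $Q\pi$
factors through $\pi'$, and $(\pi,\pi')$ is generically injective.

Let $S$ be the normalization of $C\times_YC$, with projections $p_1,p_2$. By the
Riemann--Hurwitz formula, $\pi$ and $\pi'$ have total ramification at most
$2\alpha'$ and $2\beta'$. The map $p_1$ is a base change of $\pi'$ by a map of
degree $\beta'$, so its total ramification is at most $2\beta'^2$. Thus
$\pi p_1$ has degree $\alpha'\beta'$ and total ramification at most
\[
2\beta'^2+2\alpha'\beta'\le4\alpha'\beta' .
\]
Over some $V_i$ its ramification is at most $\alpha'\beta'/4$. A component of
degree $e\ge2$ over a disc has ramification at least $e/2$. Hence $\pi p_1$ has
at least $\alpha'\beta'/2$ holomorphic sections over $V_i$. Since $\pi$ has at
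most $\alpha'$ sections, at least $\beta'/2$ sections $\sigma$ of $\pi p_1$ have
the same $p_1\sigma$.

The corresponding maps $\tau=\pi p_2\sigma$ satisfy $Q\tau=Q$. They are
distinct, because $(\pi,\pi')$ is generically injective. Their graphs lie in
curves of degree at most $B^2\Delta^3$. As $\beta'/2>m(V_i)$, this contradicts
Lemma~\ref{germs} for large $k$.
\end{proof}

Put $M=\Delta M_0$.

\begin{prop}\label{key}
There are positive integers $n,k,K$ with the following property. For each
$Q=gR^k$ with $g\in G^1$ there are at most $K$ irreducible curves in $\oc^2$, of
degree at most $M$, one of which contains the image of $(x,y)$ whenever
\begin{itemize}
\item[(i)] $Q(x)=H(y)$, and $x=R^n(u)$ for a meromorphic function $u$ on $\C$;
\item[(ii)] $\deg Q\le\deg H<\Delta\deg Q$;
\item[(iii)] $H$ is represented by a word whose first letter has degree at least
two.
\end{itemize}
\end{prop}

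\begin{proof}
By (ii) and Lemma~\ref{min} we have $\alpha,\beta\le M$. Let $\pi:C\to\oc$ be
the cover given by $\C(x)\subset\C(x,y)$. Each step below requires $k$ to be
large, and the earlier constants do not change when $k$ increases.

\smallskip\noindent
\emph{Step 1: the cover $\pi$ belongs to a fixed finite list.}
Choose $r$ with $d^r>2M$ and put $n=Mr$. For $0\le i\le n$ let $\pi_i$ be the
cover given by $\C(R^iu)\subset\C(R^iu,y)$. Its domain has genus at most one,
and its degree is non-decreasing in $i$ and at most $M$. So $\pi_i$ has at most
$2M$ critical values, and $\deg\pi_i=\deg\pi_{i+r}$ for some $i\le n-r$. For
this $i$, the cover $\pi_i$ is the full pullback of $\pi_{i+r}$ by $R^r$.

Suppose that $v$ is a critical value of $\pi=\pi_n$ but not of $R^n$. The map
$R^{n-i-r}\pi_{i+r}$ factors through $\pi$. So some preimage $v'$ of $v$ under
$R^{n-i-r}$ is a critical value of $\pi_{i+r}$. It is not a critical value of
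$R^r$. Hence all $d^r$ points of $R^{-r}(v')$ are critical values of $\pi_i$,
which is impossible. Thus $\pi$ is branched only over the critical values of
$R^n$. There are finitely many such covers of degree at most $M$.

We now fix $(C,\pi)$ in this list and regard $y$ as a function of degree at most
$M$ on $C$, with $Hy=Q\pi$. It suffices to bound the number of such functions
independently of $g$.

\smallskip\noindent
\emph{Step 2: subfields.}
For $M'\ge1$, let $\mathcal S(M')$ be the set of irreducible curves of degree at
most $M'$ in $\{(t,t')\in C^2:Q\pi(t)=Q\pi(t')\}$. The map $\pi\times\pi$ has
degree at most $M^2$. So Lemma~\ref{curves} gives
$\#\mathcal S(M')\le M^2m_{MM'}$ for large $k$. A subfield of $\C(C)$ of index
at most $M'$ that contains $Q\pi$ is determined by the equivalence relation it
defines on $C$. This relation is a union of members of $\mathcal S(M')$. The
number of such subfields is therefore bounded in terms of $M'$.

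\smallskip\noindent
\emph{Step 3: the beginning of $H$ has at least three critical points.}
Put $N=M^2m_{M^2}+1$ and assume $d^k\ge N$. In the word given by (iii), take the
shortest prefix representing a map $a$ of degree at least $N$. Then
$\deg a<N\Delta$. If $a$ had only two critical points, it would be a cyclic
Galois cover. The curves $y(t')=\rho(y(t))$, with $\rho$ in its deck group,
would give at least $N$ members of $\mathcal S(M)$. This contradicts Step 2.

\smallskip\noindent
\emph{Step 4: for large $k$, the map $a$ belongs to a fixed finite set.}
This is clear if no generator is M\"obius. In general, suppose that there is a
sequence of data $Q_\nu,H_\nu,y_\nu$ with $k\to\infty$ for which the prefix of
Step 3 has length tending to infinity. The prefix contains boundedly many
letters of degree at least two. After passing to a subsequence, it begins with a
fixed word representing a map $a_0$ with $\deg a_0\ge2$. This is followed by a
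word in M\"obius letters of length tending to infinity, representing a map
$A_\nu$.

In the chordal metric, a M\"obius map multiplies the distance between two points
by the geometric mean of its derivatives at those points. So by \eqref{exp} we
may assume that $A_\nu^{-1}(J)$ shrinks to a point $z_*\in J$. Then
$\mu_{H_\nu}$ tends to the uniform measure on $a_0^{-1}(z_*)$, which has at
least two atoms.

The functions $y_\nu$ have bounded degree. We may assume that they converge, off
a finite subset of $C$, to a function $y_\infty$, possibly constant. Choose an
atom $y_*$ with $y_\infty\not\equiv y_*$. The $y_\nu$-preimages of points
tending to $y_*$ accumulate only on a finite set. Hence any limit of
\[
\frac{y_\nu^*\mu_{H_\nu}}{\deg y_\nu}=\frac{\pi^*\mu_{Q_\nu}}{\deg\pi}
\]
has an atom. But by \eqref{equi} the right side tends to $\pi^*\mu/\deg\pi$,
which has none.

\smallskip\noindent
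\emph{Step 5: conclusion.}
By Steps 2 and 4 there are boundedly many possibilities for the triple
consisting of $a$, $\C(y)$ and $\C(ay)$. If $y$ and $\tilde y$ give the same
triple, then $\tilde y=Ay$ and $aA=\tilde Aa$ for M\"obius maps $A,\tilde A$. So
$A$ permutes the critical points of $a$. Their number lies between $3$ and
$2N\Delta$, which leaves boundedly many $A$.
\end{proof}

For a word representing a map of degree greater than $D\ge1$, its
\textbf{$D$-cut} is the end of the longest prefix that represents a map of degree
at most $D$. The letter after the cut has degree at least two.

\begin{proof}[Proof of Theorem C]
For $g,h\in G^1$, let $\mathcal R(g,h)$ be the set of maps represented by the
prefixes, up to the $(d^n\deg h)$-cut, of the words for $gR^{k+n}h$. Apply
Proposition~\ref{key} with $u=h$, with $y\in\mathcal R(g,h)$, and with $H$
represented by the rest of the word. It gives $\#\mathcal R(g,h)\le KM$.

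Choose $g_0,h_0$ maximizing this number. Put
\[
w=g_0R^{k+n}h_0,\qquad D=d^n\deg h_0,\qquad \mathcal R(g_0,h_0)=\{a_i\},
\]
and write $w=b_ia_i$. For any $g,h\in G^1$, the maps $a_ih$ are distinct and
belong to $\mathcal R(gg_0,h_0h)$. By maximality they exhaust this set. So in
every word for $gwh$, the prefix up to the $(D\deg h)$-cut represents some
$a_ih$. By cancellation, the rest represents $gb_i$.
\end{proof}

We call this cut the \textbf{cut of the displayed copy of $w$}. Note that
$D<\deg w$. The conclusion remains true, with the same $D$ and $a_i$, if $w$ is
replaced by $gw$ for any $g\in G$.

\section{Coding the semigroup}\label{code}

In this section $\{G_\lambda\}$ is an analytic family with a non-special member.
Being non-special is an open condition, and $\Lambda_\Gamma$ is dense. So
$\Gamma$ is isomorphic to a non-special expanding semigroup $G_{\lambda_*}$, and
Theorem C applies to $\Gamma$. Fix $w$ as there, and a word $\bw$ representing
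it. Let
\[
\Gamma_0=\Gamma^1\setminus\Gamma^1w\Gamma^1
\]
be the set of elements that do not have $w$ as a factor. For any
$\lambda\in\Lambda$ and $z\in J(G_\lambda)$, write
$Z_t(\gamma)=Z_t(\gamma_\lambda,z)$ and $Z_t(A)=\sum_{\gamma\in A}Z_t(\gamma)$.
By Lemma~\ref{geom},
\begin{equation}\label{qm}
Z_t(\gamma\gamma')\asymp Z_t(\gamma)Z_t(\gamma').
\end{equation}

Consider a word for $gw\gamma wh$. Its prefixes up to the two cuts represent
maps $a_ih$ and $a_j\gamma wh=a_j\gamma b_i\,a_ih$. By cancellation,
\begin{equation}\label{between}
\text{the subword between the two cuts represents }a_j\gamma b_i .
\end{equation}
Let $E_0$ be the finite set of elements represented by subwords of words for the
elements $a_jw^2b_i$.

\begin{lem}\label{local}
Let $c_1<c_2<c_3<c_4$ be the cuts of the four copies of $w$ in a word for
$gw^4h$. A subword that starts at or before $c_1$ and represents an element of
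$\Gamma_0$ ends before $c_3$. If it is followed by $\bw$, then $\bw$ ends at or
before $c_4$.
\end{lem}

\begin{proof}
By \eqref{between}, the subword from $c_1$ to $c_3$ has $w$ as a factor. This
gives the first claim. A prefix ending before $c_3$ has degree at most
$D\deg(w^2h)$. After appending $\bw$, it has degree at most $D\deg(w^3h)$.
\end{proof}

\begin{lem}\label{gap}
For every $\lambda$ there is $t<\delta_\Gamma(\lambda)$ with
$Z_t(\Gamma_0)<\infty$.
\end{lem}

\begin{proof}
We claim that each $\gamma\in\Gamma$ has boundedly many factorizations
$\gamma=gw^4h$ with $g\in\Gamma^1$ and $h\in\Gamma_0$. Let $g_*w^4h_*$ be one
with $\deg h_*$ minimal, and let $gw^4h$ be another. Take a word for $\gamma$
that begins with a word for $h$ followed by $\bw$. Let $c_1,\dots,c_4$ be the
cuts in it that belong to $g_*w^4h_*$. This copy of $\bw$ ends after $c_1$,
because $\deg(wh)>D\deg h_*$. It ends at or before $c_4$, by Lemma~\ref{local}.
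So $wh\in E_0a_ih_*$ for some $i$. This leaves boundedly many $h$, and $h$
determines $g$.

Write $\delta=\delta_\Gamma(\lambda)$. The claim and \eqref{qm} give
\[
Z_t(\Gamma^1)Z_t(\Gamma_0)\le C\,Z_t(\Gamma^1)<\infty
\qquad(\delta<t<\delta+1).
\]
By Fatou's lemma, $Z_\delta(\Gamma_0)<\infty$. Let $z_l(t)$ be the part of
$Z_t(\Gamma_0)$ coming from elements whose shortest word has length $l$. Factors
of elements of $\Gamma_0$ lie in $\Gamma_0$, so $z_{l+l'}\le C'z_lz_{l'}$ for
$t$ near $\delta$. For some $l$ we have $C'z_l(\delta)<1$. The same inequality
holds for some $t<\delta$, and then $z_l(t)$ decays exponentially.
\end{proof}

Fix a total order on $\Gamma^1$ in which the degree is non-decreasing. If
$\gamma\notin\Gamma_0$, write $\gamma=\gamma'wh_1$ with $h_1$ as small as
possible. Then $h_1\in\Gamma_0$. Repeating this with $\gamma'$, we obtain
\[
\gamma=\gamma_0\,(wh_l)\cdots(wh_1),\qquad\gamma_0,h_1,\dots,h_l\in\Gamma_0 .
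\]
We call $(h_1,\dots,h_l)$ the \textbf{code} of $\gamma$. For a finite sequence
$\bh=(h_1,\dots,h_l)$ in $\Gamma_0$, put
\[
F(\bh)=\{g\in\Gamma^1:\text{ the code of }g(wh_l)\cdots(wh_1)
\text{ begins with }\bh\}.
\]

\begin{lem}\label{finite}
There are only finitely many distinct sets $F(\bh)$.
\end{lem}

\begin{proof}
Put $e_j=h_l(wh_{l-1})\cdots(wh_j)$. Then $g\notin F(\bh)$ if and only if
$gwe_j=\tilde gw\tilde h$ for some $j$, some $\tilde g\in\Gamma^1$ and some
$\tilde h<h_j$. Suppose that this holds. Take a word for this element made of a
word for $\tilde h$, then $\bw$, then a word for $\tilde g$. Since
$\deg\tilde h\le\deg e_j$, the cut belonging to $gwe_j$ lies at or after the end
of the word for $\tilde h$.

If the cut lies at or after the end of $\bw$, then $a_ie_j\in\Gamma^1w\tilde h$
for some $i$, and $F(\bh)$ is empty. Otherwise it splits $\bw=\bw'\bw''$, and
for some $i$,
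\[
a_ie_j=f_{\bw'}\tilde h,\qquad gb_i\in\Gamma^1f_{\bw''}.
\]
Conversely, these two conditions imply $gwe_j\in\Gamma^1w\tilde h$, and the
first does not involve $g$. So a non-empty $F(\bh)$ is an intersection of some of
the finitely many sets $\{g:gb_i\notin\Gamma^1f_{\bw''}\}$.
\end{proof}

The set $F(\bh h)$ depends only on $F(\bh)$ and $h$. We may therefore form a
directed graph whose vertices are the non-empty sets $F(\bh)$, with an edge
labelled $wh$ from $F(\bh)$ to $F(\bh h)$. The label of a path is the
composition of the labels of its edges, the first edge acting first. The
\emph{path series} of a subgraph is the sum of $Z_t(\text{label})$ over its
finite paths.

\begin{prop}\label{comp}
There is a strongly connected component $\mathcal C$ of this graph whose path
series has exponent of convergence $\delta_\Gamma(\lambda)$ for every
$\lambda\in\Lambda$.
\end{prop}

\begin{proof}
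Choose an element $g_F$ in each vertex $F$. A path from the initial vertex
$\Gamma^1$ to $F$, with label $\ell$, can be recovered from the code of
$g_F\ell$. Every vertex can be reached from the initial one. So by \eqref{qm},
the path series of each component has exponent at most $\delta_\Gamma(\lambda)$.

Let $E=\bigcup_i(E_0a_i\cup b_iE_0)$. Say that $\gamma\in\Gamma$ \emph{occurs}
in a component if some path in that component has its label in $E\gamma E$.

Consider an element $e=gw^4\gamma w^4h$. Its code defines a path, and also a word
for $e$ in which each edge contributes a word for an element of $\Gamma_0$
followed by $\bw$. Let $c_1,\dots,c_8$ be the cuts of the eight displayed copies
of $w$. Apply Lemma~\ref{local} at the last vertex of the path that lies at or
before $c_1$. It shows that there is a next vertex, and that it lies in
$(c_1,c_4]$. Likewise there is a vertex in $(c_5,c_8]$. By \eqref{between}, the
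subpath between these two vertices has its label in $E\gamma E$.

Suppose that there are $r$ components, and that for each component $\mathcal C$
some $\gamma_{\mathcal C}$ does not occur in it. Compose all the elements
$w^4\gamma_{\mathcal C}w^4$, and let $e$ be the $r$-th power of the result. The
path of $e$ changes component fewer than $r$ times. So for one of the $r$
repetitions, all the subpaths found above lie in a single component
$\mathcal C$. Then $\gamma_{\mathcal C}$ occurs in $\mathcal C$, a contradiction.

Hence every $\gamma\in\Gamma$ occurs in one fixed component $\mathcal C$. The
maps $\gamma\mapsto c\gamma c'$ with $c,c'\in E$ are boundedly many-to-one. By
\eqref{qm}, the path series of $\mathcal C$ is at least a positive multiple of
$Z_t(\Gamma)$, for every $\lambda$.
\end{proof}

\section{Real analyticity of critical exponents}\label{real}

\begin{proof}[Proof of Theorem A]
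The last assertion follows from Lemma~\ref{geom}(d). If all members of the
family are special, they are conjugate to semigroups of monomials. Then
$Z_t(\gamma)\asymp(\deg\gamma)^{1-t}$, and $\delta_\Gamma$ is a positive
constant. So we may use the results of Section~\ref{code}.

Fix $\lambda_0$, and take $U$ and $q$ from Lemma~\ref{geom} for $G_{\lambda_0}$.
Replacing $w$ by a suitable $gw$, we may assume that $|\bw|\ge q$. Let $\tau$
consist of the last $q$ letters of $\bw$, and put $\Omega=\Omega_\tau$. Take
$\mathcal C$ from Proposition~\ref{comp}. We may assume that it is aperiodic:
keep one cyclic class, and use as edges the paths whose length is the period.
This does not change the exponent of the path series. By Lemma~\ref{gap} and
\eqref{qm}, at the parameter $\lambda_0$,
\begin{equation}\label{sum}
\sum_{\text{edges of }\mathcal C}Z_{t_1}(\text{label})<\infty
\qquad\text{for some }t_1<\delta_\Gamma(\lambda_0).
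\end{equation}

We now lift the inverse branches to a disc. Let $\Pi:\D\to\Omega$ be a universal
covering with $\Pi(0)\in J(G_{\lambda_0})$. Let $\lambda$ range over a small
ball around $\lambda_0$. Every label $\gamma$ of an edge has the form
$f_\tau h$, so $\gamma_\lambda$ is a covering over $\Omega$ and
$\gamma_\lambda^{-1}(\Omega)\subset U\Subset\Omega$. For each edge and each of
the $\deg\gamma$ preimages of $\Pi(0)$, choose a lift
\[
\phi_\lambda:\D\to\D,\qquad\gamma_\lambda\,\Pi\,\phi_\lambda=\Pi,
\]
holomorphic in $\lambda$, such that $\Pi\phi_{\lambda_0}(0)$ is that preimage.
Since $U\Subset\Omega$, we can keep $\phi_{\lambda_0}(0)$ in a fixed compact set.

Also because $U\Subset\Omega$, all the $\phi_\lambda$ contract the hyperbolic
metric by a fixed factor $\kappa<1$. Shrink the parameter ball and apply the
Schwarz lemma in $\lambda$. Then all the $\phi_\lambda$ map a fixed closed disc
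$\ov B\subset\D$ centred at $0$ into itself. They are univalent on hyperbolic
discs of a fixed radius, so Koebe's theorem bounds
$\phi_\lambda''/\phi_\lambda'$ on $\ov B$, uniformly.

Regard these lifts as symbols. Let $\Sigma$ be the space of sequences
$\xi=(\phi_1,\phi_2,\dots)$ whose edges form a path in $\mathcal C$. It is a
finitely primitive Markov shift on a countable alphabet. Define
\[
\Phi_\lambda(\xi)=\log\phi_{1,\lambda}'
\Bigl(\lim_{l\to\infty}\phi_{2,\lambda}\cdots\phi_{l,\lambda}(0)\Bigr),
\]
with one holomorphic branch of the logarithm for each symbol. This function is
holomorphic in $\lambda$. Its real part is bounded above, and its variation on
cylinders of length $l\ge1$ is $O(\kappa^l)$. Both bounds are uniform in
$\lambda$.

Let $P(t,\lambda)$ be the pressure of $t\re\Phi_\lambda$. The compositions of
lifts along a path list each inverse branch of its label at $\Pi(0)$ exactly
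once. So the path series converges when $P(t,\lambda)<0$ and diverges when
$P(t,\lambda)>0$.

Let $\varepsilon>0$. By the Borel--Carath\'eodory inequality, on a smaller ball,
\[
|\Phi_\lambda(\xi)-\Phi_{\lambda_0}(\xi)|
\le\varepsilon\bigl(1+|\re\Phi_{\lambda_0}(\xi)|\bigr)
\qquad\text{for all }\xi\in\Sigma.
\]
Take local coordinates with $\lambda_0=0$, and put
\[
\Psi_{\lambda,\lambda'}=
\tfrac12\bigl(\Phi_\lambda+\ov{\Phi_{\ov{\lambda'}}}\bigr).
\]
This is holomorphic in $(\lambda,\lambda')$ and equals $\re\Phi_\lambda$ when
$\lambda'=\ov\lambda$. The transfer operator of $t\Psi_{\lambda,\lambda'}$, on
bounded H\"older functions, is a sum of one operator for each symbol $\phi$.
Each of these is holomorphic in $(t,\lambda,\lambda')$. If $\varepsilon$ is
small, its norm is $O(|\phi_{\lambda_0}'(0)|^{t_1})$ on a fixed complex
neighbourhood of $(\delta_\Gamma(\lambda_0),0,0)$. By \eqref{sum}, the transfer
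operator is holomorphic there.

For real $t$ and $\lambda'=\ov\lambda$, the number $e^{P(t,\lambda)}$ is a
simple eigenvalue of this operator, and the rest of the spectrum lies in a
smaller disc \cite[Section 2.4]{MU}. By the Kato--Rellich theorem \cite{Ka}, $P$
is real-analytic near $(\delta_\Gamma(\lambda_0),\lambda_0)$. Moreover
$\partial P/\partial t\le\log\kappa<0$. By Proposition~\ref{comp}, the zero of
$P(\cdot,\lambda)$ is $\delta_\Gamma(\lambda)$. The implicit function theorem
shows that $\delta_\Gamma$ is real-analytic near $\lambda_0$.

Finally, $\delta_\Gamma>0$ because there is a generator of degree at least two.
The pressure is the supremum of the pressures of finite subsystems
\cite[Section 2.1]{MU}. So the variational principle gives
\[
\frac1{\delta_\Gamma(\lambda)}
=\inf_\nu\frac{-\int\re\Phi_\lambda\,d\nu}{h(\nu)},
\]
where $\nu$ runs over the invariant probability measures of positive entropy
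that use finitely many symbols. Each quotient is pluriharmonic in $\lambda$.
Hence $1/\delta_\Gamma$ is plurisuperharmonic. Composing it with the convex
decreasing functions $1/x$ and $-\log x$ gives the remaining assertions.
\end{proof}

\section{Hausdorff dimension}\label{dim}

In this section we prove Theorem B. Let $V\subset\C$ be a disc centred at $0$.
Let $\mathcal I$ be a finite system of univalent maps $\psi:2V\to\frac12V$ with
$|\psi'|\le\frac12$ and with no common fixed point. Let $X$ be its attractor,
and let $s(\mathcal I)$ be the zero of its pressure function. The system is
\textbf{exponentially separated} if there is $c>0$ such that, for every $l$, the
compositions given by distinct words of length $l$ differ by at least $c^l$ in
the supremum norm on $V$. We use the following special cases of the results of
Feng and Rapaport \cite{FR} and of Rapaport \cite{Ra}.

\begin{thm}\label{FR}
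Let $\mathcal I$ be exponentially separated.
\begin{itemize}
\item[(a)] If $X$ lies in no real-analytic curve and $\mathcal I$ is not
holomorphically conjugate to a system of similarities, then
$\HD(X)=\min\{2,s(\mathcal I)\}$.
\item[(b)] If all the maps are real on the real axis, then
$\HD(X)=\min\{1,s(\mathcal I)\}$.
\end{itemize}
\end{thm}

In \cite{Ra}, separation is measured on a real interval. This is equivalent to
our definition, by the two-constants theorem.

\begin{lem}\label{circle}
Let $G$ be expanding and non-special. If $J(G)$ lies in no circle, then some
element of degree at least two has a repelling fixed point with non-real
multiplier.
\end{lem}

\begin{proof}
Suppose not. Eremenko and van Strien \cite{EvS} proved that a non-Latt\`es map
whose repelling multipliers are all real has its Julia set in a circle. So this
holds for every element of degree at least two. Let $R$ be as in
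Section~\ref{symm}, and let $\iota$ be the reflection in the circle
$C\supset J(R)$. Then $R\iota=\iota R$, since these maps agree on an infinite
set.

Let $g\in G$. The set $J(gR^l)$ is the preimage under $R^l$ of a subset of
$J(G)$, so it tends to $J(R)$ as $l\to\infty$. Hence the reflections $\iota_l$
in the circles containing $J(gR^l)$ tend to $\iota$. The set
$R^2(J(gR^l))=J(R^2gR^{l-2})$ also lies in a circle. So
$R^2\iota_l=\iota_l'R^2$ for a reflection $\iota_l'$.

It follows that the M\"obius map $\iota\iota_l$ permutes the critical points of
$R^2$. There are at least three of them, because $R$ is not a power map. Thus
$\iota_l=\iota$ for large $l$. Then
\[
g^{-1}(J(gR^l))=J(R^lg)=R^l(J(gR^l))\subset C,
\]
and in the limit $g^{-1}(J(R))\subset C$. These sets, for $g\in G$, have union
dense in $J(G)$ by Montel's theorem. So $J(G)\subset C$.
\end{proof}

\begin{prop}\label{formula}
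Let $G$ be expanding and non-special. Then $\HD(J(G))$ equals
$\min\{1,s_0(G)\}$ if $J(G)$ lies in a circle, and $\min\{2,s_0(G)\}$ otherwise.
\end{prop}

\begin{proof}
By \eqref{upper}, only the lower bound needs proof. Choose $R\in G$ as in
Section~\ref{symm}, with a repelling fixed point at $0$. If $J(G)$ lies in no
circle, Lemma~\ref{circle} allows us to take $R'(0)$ non-real. If it lies in a
circle, we take that circle to be the extended real line; all elements of $G$
are then real. Add $R$ to the generators, and take $n,k,K,M$ from
Proposition~\ref{key}. Fix a small disc $V$ centred at $0$ with $4V\subset U$,
and fix $0<t<s_0(G)$.

\smallskip\noindent
\emph{Step 1: conflicts.}
Let $N\ge k+n$ be large. A \emph{return} is an inverse branch $\phi$ on $4V$ of
an element $gR^N$, $g\in G^1$, with $\phi(0)\in\frac14V$. Its \emph{degree} is
$\deg(gR^N)$. For large $N$, every return maps $2V$ into $\frac12V$ with
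$|\phi'|\le\frac12$, and every point of $J(G)$ has a preimage under $R^N$ in
$\frac14V$.

Two distinct returns $\phi,\tilde\phi$ of the same degree \emph{conflict} if
there is a non-constant meromorphic function $\sigma$ on $\C$, with
$\sigma(0)\in V$, such that the germs of $\phi\sigma$ and $\tilde\phi\sigma$ at
$0$ both extend meromorphically to $\C$. If these extensions are $u$ and
$\tilde u$, then $gR^N(u)=\sigma=\tilde gR^N(\tilde u)$. Apply
Proposition~\ref{key} with $Q=gR^{N-n}$, $H=\tilde gR^{N-n}$, $x=R^nu$ and
$y=R^n\tilde u$. It shows that $(R^n\phi,R^n\tilde\phi)$ takes its values in one
of $K$ curves that depend only on $Q$. So each return conflicts with at most
$K'=KMd^n$ others. This bound does not depend on $N$.

\smallskip\noindent
\emph{Step 2: a subsystem.}
The number of returns with $g=\id$ tends to infinity with $N$. So we can fix $N$
and three such returns $\chi_0,\chi_1,\chi_2$, distinct and without conflicts,
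with $\chi_1(0)=0$. If $R'(0)$ is non-real, we choose $N$ so that $\chi_1'(0)$
is non-real.

Let $t<t'<s_0(G)$. Each inverse branch of $g\in G$ at $0$ continues to a return
with comparable derivative. By Lemma~\ref{geom}(d), the sum of $|\phi'(0)|^{t'}$
over all returns diverges. Group the returns by the length $l$ of the shortest
word for $g$. By \eqref{exp}, the sum of $|\phi'(0)|^t$ over the $l$-th group is
exponentially large for infinitely many $l$. Only polynomially many degrees
occur in the $l$-th group, and the conflict graph can be coloured with $K'+1$
colours. Hence there are finite sets $\mathcal A$ of returns of equal degree,
without conflicts, for which $\sum_{\mathcal A}|\phi'(0)|^t$ is arbitrarily
large. Put
\[
\mathcal I=\{\chi_1,\chi_2\}\cup\{\phi\chi_0:\phi\in\mathcal A\}.
\]
By Koebe's theorem we may choose $\mathcal A$ so that $s(\mathcal I)\ge t$. The
attractor $X$ lies in $J(G)$. There is no common fixed point, because
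$\chi_2(0)\ne0$.

\smallskip\noindent
\emph{Step 3: exponential separation.}
For $\xi=(\psi_1,\psi_2,\dots)\in\mathcal I^{\mathbb N}$, put
$\Theta_l=\psi_l\cdots\psi_1$ and $\Theta_0=\id$. The maps
$(\Theta_l-\Theta_l(0))/\Theta_l'(0)$ converge on $2V$ to a univalent map
$L_\xi$. It is determined by its nonlinearity
\[
N_\xi=\frac{L_\xi''}{L_\xi'}
=\sum_{i\ge1}\Bigl(\frac{\psi_i''}{\psi_i'}\circ\Theta_{i-1}\Bigr)\Theta_{i-1}',
\]
which depends continuously on $\xi$. If $\xi^l$ is the $l$-th shift of $\xi$,
then $L_\xi=A_lL_{\xi^l}\Theta_l$, where $A_l$ is affine and $|A_l'|\to\infty$.
The map $\Theta_l^{-1}$ is the restriction of an element of $G$. By Koebe's
theorem, $L_{\xi^l}^{-1}$ is defined on a disc of fixed radius about
$A_l^{-1}(0)$. Therefore $\sigma_\xi=L_\xi^{-1}$ extends meromorphically to
$\C$, and so does $\psi_1\sigma_\xi=\sigma_{\xi^1}A_1^{-1}$. If
$\psi_1=\phi\chi_0$, then $\chi_0\sigma_\xi$ extends as well, because
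$\phi^{-1}$ is rational.

Suppose that $N_\xi=N_{\tilde\xi}$, with $\psi_1\ne\tilde\psi_1$. Then
$\sigma_\xi=\sigma_{\tilde\xi}$. Either two of the $\chi_i$ conflict, with
$\sigma=\sigma_\xi$, or two members of $\mathcal A$ conflict, with
$\sigma=\chi_0\sigma_\xi$. Both are impossible. So the functions
$N_\xi-N_{\tilde\xi}$ with $\psi_1\ne\tilde\psi_1$ form a compact set of
non-zero holomorphic functions on $2V$. Hence there are $c,m>0$ such that each
of them has supremum at least $c\rho^m$ on every disc of radius $\rho$ in $V$.

Now take distinct words of length $l$, with compositions $\Theta$ and
$\tilde\Theta$. Extend both by the same infinite tail $\zeta$, obtaining $\xi$
and $\tilde\xi$. We have $N_\xi=(N_\zeta\circ\Theta)\Theta'+\Theta''/\Theta'$,
and $|\Theta'|$ is at least exponentially small. So Cauchy's estimates give
\[
\sup_{\frac12V}|N_\xi-N_{\tilde\xi}|\le C^l\sup_V|\Theta-\tilde\Theta| .
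\]
If the two words agree in exactly their first $i<l$ letters, then
\[
N_\xi-N_{\tilde\xi}
=\bigl((N_{\xi^i}-N_{\tilde\xi^i})\circ\Theta_i\bigr)\Theta_i' .
\]
The set $\Theta_i(\frac12V)$ contains a disc of radius at least $c_1^l$. So the
supremum of this function on $\frac12V$ is at least $c_2^l$. Thus $\mathcal I$
is exponentially separated.

\smallskip\noindent
\emph{Step 4: conclusion.}
If $J(G)$ lies in the extended real line, Theorem~\ref{FR}(b) gives
$\HD(J(G))\ge\min\{1,t\}$. Otherwise $\chi_1'(0)$ is non-real. If $X$ lay in a
real-analytic curve, a small copy of $X$, and hence $X$ itself, would lie in a
regular one. This is impossible, because $X$ contains a non-trivial orbit of
$\chi_1$. If $\mathcal I$ were conjugate to a system of similarities, $N_\xi$
would not depend on $\xi$, contrary to Step 3. So Theorem~\ref{FR}(a) gives
$\HD(J(G))\ge\min\{2,t\}$. Let $t\to s_0(G)$.
\end{proof}

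\begin{proof}[Proof of Theorem B]
The first assertion follows from Proposition~\ref{formula} and Theorem A. For
the second, Lemma~\ref{circle} gives $\gamma\in\Gamma$ of degree at least two
and a parameter at which $\gamma_\lambda$ has a repelling fixed point with
non-real multiplier. All the maps $\gamma_\lambda$ are hyperbolic, so this fixed
point continues holomorphically over a finite connected cover of $\Lambda$. Its
multiplier is non-real outside a proper real-analytic subset of that cover.
Wherever it is non-real, $G_\lambda$ is non-special and $J(G_\lambda)$ lies in
no circle. Finally, $\Lambda\setminus\Lambda_\Gamma$ has measure zero.
\end{proof}

\section{Examples}

In this section we give two families to which the theorems apply. We use the
following observation. If two distinct words of equal length represent the same
map, then every element has a word avoiding the lexicographically larger one.
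Forbidding a word lowers the pressure strictly, because the equilibrium state is
unique and has full support. So the exponent counting maps is then strictly
smaller than the Bowen parameter.

The first family has a persistent relation.

\begin{ex}
Let $f=(z^4+a,\,-z^4-a,\,z^4+bz)$, with $(a,b)$ in a small bidisc around the
origin. At the origin the semigroup is expanding and
$\delta(f)=1+\log3/\log4<2$. Both properties persist nearby \cite{SU1}. We have
$f_1f_2=f_1f_1$ for all parameters, so no member satisfies the open set
condition, and $\delta_\Gamma<\delta(f)<2$ everywhere. For suitable $a$, the map
$f_1$ has a non-real repelling multiplier. By Theorems A and B, the Hausdorff
dimension agrees almost everywhere with the real-analytic plurisubharmonic
function $\delta_\Gamma$. It never agrees with the Bowen parameter.
\end{ex}

The second shows that the exceptional set in Theorems A and B cannot be replaced
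by a single proper analytic subset.

\begin{ex}
Fix a small $c\ne0$ such that $z^5+c$ has a non-real repelling multiplier. Let
$f_\lambda=(z^5,\,\lambda z^5,\,z^5+c)$, with $\lambda$ in a small disc around
$1$. This family is expanding, and $\delta(f_\lambda)<2$.

The generic semigroup is free. Indeed, the degree of $f_\omega$ gives
$l=|\omega|$. The leading coefficient is $\lambda$ raised to the power
$\sum_{\omega_i=2}5^{l-i}$, which gives the positions of the letter $2$. At
$\lambda=1$, the coefficient of $z^{5^l-5}$ shows whether $\omega_1=3$, and we
can cancel the first letter and continue. By Theorem B,
$\HD(J(G_\lambda))=\delta(f_\lambda)$ for all but countably many $\lambda$.

If $\lambda$ is a root of unity, the $2^l$ words of length $l$ in the first two
letters represent only boundedly many maps. Then
$\HD(J(G_\lambda))\le s_0(G_\lambda)<\delta(f_\lambda)$. So the dimension is
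discontinuous at every root of unity near $1$.
\end{ex}

\begin{thebibliography}{DOP}
\bibitem[BKT]{BKT} B. B\'ar\'any, I. Kolossv\'ary and S. Troscheit, \emph{On
exponential separation of analytic self-conformal sets on the real line},
arXiv:2509.07888.
\bibitem[Be]{Be} W. Bergweiler, \emph{A new proof of the Ahlfors five islands
theorem}, J. Anal. Math. 76 (1998).
\bibitem[CF]{CF} D. Calegari and K. Fujiwara, \emph{Combable functions,
quasimorphisms, and the central limit theorem}, Ergodic Theory Dynam. Systems 30
(2010).
\bibitem[DOP]{DOP} F. Dal'bo, J.-P. Otal and M. Peign\'e, \emph{S\'eries de
Poincar\'e des groupes g\'eom\'etriquement finis}, Israel J. Math. 118 (2000).
\bibitem[DFG]{DFG} R. Dujardin, C. Favre and T. Gauthier, \emph{When do two
rational functions have locally biholomorphic Julia sets?}, Trans. Amer. Math.
Soc. 376 (2023).
\bibitem[EvS]{EvS} A. Eremenko and S. van Strien, \emph{Rational maps with real
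multipliers}, Trans. Amer. Math. Soc. 363 (2011), 6453--6463.
\bibitem[FL]{FL} D.-J. Feng and K.-S. Lau, \emph{Multifractal formalism for
self-similar measures with weak separation condition}, J. Math. Pures Appl. 92
(2009).
\bibitem[FR]{FR} Z. Feng and A. Rapaport, \emph{Dimension of self-conformal
measures associated to an exponentially separated holomorphic IFS},
arXiv:2608.17137.
\bibitem[HM]{HM} A. Hinkkanen and G. J. Martin, \emph{The dynamics of semigroups
of rational functions I}, Proc. London Math. Soc. 73 (1996).
\bibitem[Ho]{Ho} M. Hochman, \emph{On self-similar sets with overlaps and
inverse theorems for entropy}, Ann. of Math. 180 (2014).
\bibitem[Ka]{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators},
Springer, 1995.
\bibitem[Le]{Le} G. Levin, \emph{Symmetries on the Julia set}, Math. Notes 48
(1990).
\bibitem[LP]{LP} G. Levin and F. Przytycki, \emph{When do two rational functions
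have the same Julia set?}, Proc. Amer. Math. Soc. 125 (1997).
\bibitem[Ly]{Ly} M. Lyubich, \emph{Entropy properties of rational endomorphisms
of the Riemann sphere}, Ergodic Theory Dynam. Systems 3 (1983).
\bibitem[MU]{MU} R. D. Mauldin and M. Urba\'nski, \emph{Graph Directed Markov
Systems}, Cambridge University Press, 2003.
\bibitem[Pa]{Pa} F. Pakovich, \emph{Algebraic curves $A^{\circ l}(x)-U(y)=0$ and
arithmetic of orbits of rational functions}, Mosc. Math. J. 20 (2020).
\bibitem[Ran]{Ran} T. Ransford, \emph{Variation of Hausdorff dimension of Julia
sets}, Ergodic Theory Dynam. Systems 13 (1993).
\bibitem[Ra]{Ra} A. Rapaport, \emph{Dimension of self-conformal measures
associated to an exponentially separated analytic IFS on $\mathbb R$},
arXiv:2412.16753.
\bibitem[Ru]{Ru} D. Ruelle, \emph{Repellers for real analytic maps}, Ergodic
Theory Dynam. Systems 2 (1982).
\bibitem[Su]{Su} H. Sumi, \emph{Dimensions of Julia sets of expanding rational
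semigroups}, Kodai Math. J. 28 (2005).
\bibitem[SU1]{SU1} H. Sumi and M. Urba\'nski, \emph{Real analyticity of
Hausdorff dimension for expanding rational semigroups}, Ergodic Theory Dynam.
Systems 30 (2010), 601--633.
\bibitem[SU2]{SU2} H. Sumi and M. Urba\'nski, \emph{Transversality family of
expanding rational semigroups}, Adv. Math. 234 (2013).
\bibitem[ZM]{ZM} M. Zieve and P. M\"uller, \emph{On Ritt's polynomial
decomposition theorems}, arXiv:0807.3578.
\end{thebibliography}

\end{document}
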